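\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\hocolim}{hocolim}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\begin{document}

\title{Splitting Madsen--Tillmann spectra by counting eigenlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the splitting theorem of Kashiwabara and Zare.
It says that $BSO(2n+1)_+$ is a wedge summand of $MTO(2n)$, with analogues for
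$Pin$, $Spin$, special orthogonal and unitary groups, and it determines
$MTO(n)$ away from $2$. Transfer maps are replaced by two facts of linear
algebra: a dominant eigenvalue singles out an eigenline, and a real matrix of
odd size can have exactly one eigenline. The decompositions away from $2$ come
from the two maps $(v,t)\mapsto tv$ and $(v,t)\mapsto t$ on a cylinder.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $K$ be one of the groups $O(n)$, $SO(n)$, $Pin^{\pm}(n)$, $Spin(n)$, $U(n)$,
and let $\gamma$ be its canonical representation on $\R^n$ or $\C^n$. The
Madsen--Tillmann spectrum $MTK$ is the Thom spectrum $BK^{-\gamma}$
\cite{GMTW}. The cohomology of $\Omega^\infty MTK$ supplies characteristic
classes of manifold bundles, so it is useful to recognise familiar summands in
$MTK$. The inclusion $0\subset\gamma$ gives a map $\omega:MTK\to BK_+$, and a
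homomorphism $j:K\to G$ therefore gives a map
$$Bj\circ\omega:MTK\lra BG_+ .$$
One would like to know when this map has a section.

Randal-Williams described $MTO(1)$ and $MTO(2)$ at odd primes
\cite[Section 5.1]{Ra}. Ebert and Randal-Williams \cite{ER} used the
$\R P^2$-bundle over $BSO(3)$ to study characteristic classes of unoriented
surface bundles, and Ebert \cite{Eb} made rational calculations with the sphere
bundle over $BSO(2n+1)$ and the $\C P^n$-bundle over $BSU(n+1)$. The general
result is the following theorem of Kashiwabara and Zare
\cite[Theorem 1.3, stated in detail in Theorems 4.1 and 4.3]{KZ1}. Our purpose
is to give a simpler proof of it.

\begin{thm}\label{main}
Let $n\geqslant0$.
\begin{enumerate}
\item (Theorem \ref{real}(i)) Without any localisation, $BG_+$ splits off $MTK$
when $(K,G)$ is
$$(O(2n),SO(2n+1)),\quad (Pin^+(4n),Spin(4n+1))\quad\text{or}\quad
(Pin^-(4n+2),Spin(4n+3)).$$
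\item (Theorem \ref{real}(ii)) Away from $2$ there is an equivalence
$MTK\simeq BG_+\vee\Sigma MTG$ when $(K,G)$ is
$$(SO(2n),SO(2n+1)),\quad (Spin(2n),Spin(2n+1))\quad\text{or}\quad
(O(2n),O(2n+1)).$$
\item (Theorem \ref{unitary}) Away from $n+1$, $BSU(n+1)_+$ splits off $MTU(n)$.
\item (Theorem \ref{odd}) Away from $2$, $MTO(2n)\simeq BO(2n)_+$ and
$MTO(2n+1)\simeq *$.
\end{enumerate}
\end{thm}

Here ``away from $d$'' means after inverting $d$. Such a statement implies the
$p$-local one for every prime $p\nmid d$. Since $\Omega^\infty$ takes finite
wedges to products, we recover the form of the theorem that is applied to
characteristic classes in \cite{KZ1}.

\begin{cor}
In cases \textup{(i)--(iii)}, with the indicated localisation,
$\Omega^\infty\Sigma^\infty BG_+$ is a direct factor of the infinite loop space
$\Omega^\infty MTK$.
\end{cor}

The idea behind (i) is as follows. Let $W$ be the space of real square matrices
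of size $2n+1$, and let $X$ be the space of pairs $(L,A)$, where $A\in W$ and
$L$ is an eigenline of $A$. Forgetting $L$ is a proper map $X\to W$. Increasing
the eigenvalue on $L$ until it dominates the others, and then forgetting $L$,
is an open embedding $X\to W$. On one-point compactifications these give
equivariant maps
$$S^W\lra X^c\lra S^W .$$
The composite has degree $\pm1$, as one sees at a matrix with only one real
eigenvalue, that eigenvalue being simple. Desuspending by $W$ and taking
homotopy orbits turns the two maps into
$BSO(2n+1)_+\to MTO(2n)\to BSO(2n+1)_+$.

\begin{description}
\item[Contribution of this paper]
The theorem and the choice of the pairs $(K,G)$ belong to \cite{KZ1}; our
contribution is the proof. The only earlier proof that we know is the one given
there, on which the sequel \cite{KZ2} also relies. It constructs a twisted
Becker--Gottlieb transfer, evaluates it by a product formula and Hopf's vector
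field theorem, and factors it through a second transfer. Part (ii) then uses
Morisugi's cofibration, part (iii) a calculation with Chern classes, and part
(iv) an induction that draws on the cohomology of $BO(n)$. Parametrised spectra
shorten the first steps (see Appendix \ref{app}), but that route still needs
fibrewise embeddings, tubular neighbourhoods, Hopf's theorem and the cofibre of
the transfer. We use none of these ingredients. Our geometric input consists of
four explicit maps and a count of preimages.

Several ideas are borrowed. Our collapse $S^W\to X^c$ is an explicit
Pontryagin--Thom map for projective space, so the manifold behind (i) and (iii)
is the same as in \cite{KZ1}. Obtaining a stable splitting from an explicit open
embedding into a space of matrices is familiar from Miller's splitting of
Stiefel manifolds \cite{Mi}; see also \cite{Sch}. The space $X$, and the
behaviour of its projection at a simple eigenvalue, are standard in numerical
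analysis \cite[Section 2]{ABBCS}. The vanishing in (iv) is the usual ``centre
kills'' argument from group homology.

\item[Organisation of the paper]
Section \ref{rec} recalls formal properties of localisation and homotopy orbits.
Section \ref{geom} contains the geometry, and Section \ref{split} deduces
Theorem \ref{main}. For comparison, Appendix \ref{app} derives the general
theorem of \cite{KZ1} on twisted transfers. It is not used elsewhere.

\item[Notations and conventions]
A pointed space also stands for its suspension spectrum. We write $Z_+$ for $Z$
with a disjoint base point, $Z^c$ for the one-point compactification of $Z$, and
$S^W=W^c$ for a representation $W$. A representation and its associated bundle
have the same name. The spaces $BPin^+(n)$, $BPin^-(n)$ over $BO(n)$, and
$BSpin(n)$ over $BSO(n)$, are the homotopy fibres of $w_2$, $w_2+w_1^2$ and
$w_2$ respectively. As in \cite{KZ1}, a point has two orientations, so that
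$BSO(0)=S^0$ and $BSpin(0)=S^0\times B\Z/2$. Results of \cite{KZ1} are numbered
as in its arXiv version.
\end{description}

\section{Recollections on localisation and Thom spectra}\label{rec}

\subsection{Localisation and splitting}

A spectrum $E'$ splits off $E$ as soon as some composite $E'\to E\to E'$ is an
equivalence. By the Hurewicz theorem, a map of bounded below spectra is an
equivalence away from $d$ if it is an isomorphism on $H_*(-;\Z[1/d])$. We allow
$d=1$. The Serre spectral sequence then gives the following.

\begin{lmm}\label{acyclic}
If the fibres of a fibration $E\to B$ have the $\Z[1/d]$-homology of a point,
then $E_+\to B_+$ is an equivalence of spectra away from $d$.
\end{lmm}

We shall apply this to the fibre $B\Z/d$, and to the fibre $\R P^{2n}$ with
$d=2$.

\subsection{Thom spectra as homotopy orbits}

Let $G$ be a compact Lie group. A spectrum $E$ with $G$-action is a diagram of
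spectra indexed by the space $BG$, and $E_{hG}$ is its homotopy colimit. For a
virtual representation $\alpha$, the Thom spectrum $BG^\alpha$ is
$(S^\alpha)_{hG}$; see \cite{ABGHR} for the agreement with the classical
definition. Given a representation $W$ and a pointed $G$-space $Y$, put
$$\Phi_W(Y)=(S^{-W}\wedge Y)_{hG}.$$
Thus $\Phi_W(S^W)\simeq BG_+$ and $\Phi_W(S^1)\simeq\Sigma BG^{-W}$.

\begin{lmm}\label{orbits}
\begin{enumerate}
\item Let $j:K\to G$ be the inclusion of a closed subgroup, and let $N\subset W$
be a $K$-invariant subspace with $W/N\cong\gamma$. Then
$\Phi_W((G\times_KN)^c)\simeq MTK$, and the map $G\times_KN\to W$,
$[g,x]\mapsto gx$, induces $Bj\circ\omega$.
\item Suppose that finitely many pointed $G$-maps $Y\to Y_k$ induce an isomorphism
$$\widetilde H_*(Y;\Z[1/d])\lra\bigoplus_k\widetilde H_*(Y_k;\Z[1/d]).$$
Then they induce an equivalence $\Phi_W(Y)\to\bigvee_k\Phi_W(Y_k)$ away from $d$.
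\end{enumerate}
\end{lmm}

\begin{proof}
(i) We have $(G\times_KN)^c=G_+\wedge_KS^N$. Its smash product with $S^{-W}$ is
$G_+\wedge_KS^{N-W}$, whose homotopy $G$-orbits are $(S^{-\gamma})_{hK}=MTK$.
The given map is the inclusion $G\times_KN\subset G\times_KW$, which induces
$\omega$, followed by the projection $G\times_KW\cong G/K\times W\to W$, which
induces $Bj$.

(ii) A finite wedge of spectra is a product, so we have a map
$Y\to\bigvee_kY_k$ of spectra with $G$-action. Its underlying map is an
equivalence away from $d$. Smash products and homotopy colimits preserve such
equivalences.
\end{proof}

\section{Thom spaces and linear algebra}\label{geom}

We use two textbook facts. First, a continuous injection between boundaryless
manifolds of equal dimension is an open embedding \cite[Theorem 2B.3]{Ha}.
Second, the degree of a map is the sum of its local degrees over a finite fibre
\cite[Proposition 2.30 and Section 3.3]{Ha}.

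\subsection{Matrices with a marked eigenline}\label{eig}

Let $(\F,V,G)$ be either $(\R,\R^{2n+1},SO(2n+1))$ or $(\C,\C^{n+1},PU(n+1))$.
The group $G$ acts transitively on the projective space $P(V)$, and by
conjugation on $W=\End_\F(V)$. Set
$$X=\{(L,A)\in P(V)\times W : AL\subset L\},\qquad r:X\to W,\quad r(L,A)=A.$$
The space $X$ is a vector bundle over $P(V)$ whose fibres have codimension
$\dim P(V)$ in $W$. Hence it is a connected manifold of the same dimension as
$W$, and it is a complex manifold if $\F=\C$. Since $P(V)$ is compact, $r$ is
proper and extends to a $G$-map $r:X^c\to S^W$.

\begin{prop}\label{eigen}
There is a pointed $G$-map $s:S^W\to X^c$ such that $r\circ s$ has degree $\pm1$
if $\F=\R$, and degree $\pm(n+1)$ if $\F=\C$.
\end{prop}

\begin{proof}
Let $\phi:\F\to\F$ be a continuous injection with positive real part, for
instance $\phi(a)=\exp(\operatorname{Re}a)+\sqrt{-1}\operatorname{Im}a$. For
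$(L,A)\in X$, use the decomposition $V=L\oplus L^\perp$ to write
$$A=\begin{pmatrix}a&b\\0&D\end{pmatrix},\qquad\text{and put}\qquad
e(L,A)=\begin{pmatrix}\|D\|+\phi(a)&b\\0&D\end{pmatrix},$$
where $\|D\|$ is the operator norm. This defines a continuous $G$-map
$e:X\to W$. Every eigenvalue of $D$ has modulus at most $\|D\|$. Therefore
$\|D\|+\phi(a)$ is the unique eigenvalue of $e(L,A)$ of largest modulus, and its
eigenspace is $L$. So the matrix $e(L,A)$ determines $L$, then $b$ and $D$, and
then $a$. Thus $e$ is injective, and hence an open embedding. Define $s$ to be
$e^{-1}$ on $e(X)$ and $\infty$ elsewhere.

We next check that $r$ is a local diffeomorphism at $(L,A)$ if $a$ is not an
eigenvalue of $D$. Identify $L$ with $\F$. A line near $L$ is spanned by a
vector $(1,x)$ with $x\in L^\perp$, and it is invariant under
$\left(\begin{smallmatrix}a'&b'\\u'&D'\end{smallmatrix}\right)\in W$ exactly when
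$$u'+D'x-(a'+b'x)x=0.$$
At $(L,A)$ the derivative of the left side with respect to $x$ is $D-a$, which
is invertible. By the implicit function theorem, $x$ is locally a smooth
function of the matrix, as required.

Finally we count. For $A_0\in W$ we have $(r\circ s)^{-1}(A_0)=e(r^{-1}(A_0))$,
and $r\circ s=r\circ e^{-1}$ near this set.

If $\F=\R$, take $A_0=0\oplus J$, where $J$ is multiplication by $\sqrt{-1}$ on
$\R^{2n}=\C^n$. Its only real eigenline is its kernel, and $J$ is invertible.
So $A_0$ has one preimage, at which $r\circ s$ is a local homeomorphism. The
degree is $\pm1$.

If $\F=\C$, take $A_0=\operatorname{diag}(0,1,\dots,n)$. It has $n+1$
eigenlines. At each of them $r$ is a holomorphic local diffeomorphism, so it
preserves orientation. As $X$ is connected, $e$ preserves orientation
everywhere or reverses it everywhere. The degree is $\pm(n+1)$.
\end{proof}

\subsection{The cylinder on an even sphere}

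Let $V=\R^{2n+1}$, with unit sphere $S(V)$, and let $C=S(V)\times\R$. The group
$O(2n+1)$ acts on the first factor. The equivariant proper maps
$$q(v,t)=tv,\qquad h(v,t)=t$$
extend to $q:C^c\to S^V$ and $h:C^c\to S^1$.

\begin{prop}\label{cylinder}
With coefficients in $\Z[1/2]$, the map
$(q_*,h_*):\widetilde H_*(C^c)\to\widetilde H_*(S^V)\oplus\widetilde H_*(S^1)$
is an isomorphism.
\end{prop}

\begin{proof}
Suppose $n>0$. The reduced homology of $C^c=\Sigma(S^{2n}_+)$ is free on one
class of degree $1$ and one of degree $2n+1$. The map $h$ is the suspension of
$S^{2n}_+\to S^0$, so it is an isomorphism in degree $1$. The map $q$ is a local
diffeomorphism where $t\neq0$, and a unit vector $v$ has the two preimages
$(v,1)$ and $(-v,-1)$. They are exchanged by the involution
$(v,t)\mapsto(-v,-t)$, which leaves $q$ unchanged. This involution reverses the
orientations of both $S^{2n}$ and $\R$, so it preserves that of $C$. Hence $q$
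has degree $\pm2$.

If $n=0$, then $C$ consists of two lines, and $(q_*,h_*)$ has matrix
$\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$, of determinant $2$.
\end{proof}

\section{Splitting Madsen--Tillmann spectra}\label{split}

It remains to apply Lemma \ref{orbits} to the two propositions. We start with
the real groups.

\begin{thm}\label{real}
\begin{enumerate}
\item Let $(K,G)$ be as in Theorem \ref{main}(i). Let $j:K\to G$ be the
homomorphism $g\mapsto\det(g)(1\oplus g)$, or its lift to the double covers.
Then $Bj\circ\omega:MTK\to BG_+$ has a section.
\item Let $(K,G)$ be as in Theorem \ref{main}(ii), and let $i:K\to G$ be the
standard inclusion. Away from $2$ there is an equivalence
$MTK\to BG_+\vee\Sigma MTG$ whose first component is $Bi\circ\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $\F=\R$ in Subsection \ref{eig}, and let $L_0$ be the first coordinate
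axis. Its stabiliser in $G=SO(2n+1)$ is $K=j(O(2n))$. Thus $X=G\times_KN$, where
$N=\{A: AL_0\subset L_0\}$, and $r$ is the map of Lemma \ref{orbits}(i). The
class of a matrix in $W/N$ is given by its lower left block $u\in\R^{2n}$.
Scalars act trivially by conjugation, so $j(g)$ acts as $1\oplus g$ does, namely
by $u\mapsto gu$. Hence $W/N\cong\gamma$. Applying $\Phi_W$ to $s$ and $r$ gives
$$BG_+\xrightarrow{\ \Phi_W(s)\ }MTK\xrightarrow{\ Bj\circ\omega\ }BG_+ .$$
The composite is an equivalence by Proposition \ref{eigen} and Lemma
\ref{orbits}(ii) with $d=1$. Precomposing $\Phi_W(s)$ with its inverse gives a
section.

The same argument applies when $Spin(2n+1)$ acts through $SO(2n+1)$. The
stabiliser of $L_0$ is then a double cover of $O(2n)$, whose classifying space
is the homotopy fibre of $Bj^*w_2$. The formula for the Stiefel--Whitney classes
of a tensor product with a line bundle gives
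$$Bj^*w_2=w_2\bigl((\R\oplus\gamma)\otimes\det\gamma\bigr)
=w_2+2n\,w_1^2+\binom{2n+1}{2}w_1^2=w_2+n\,w_1^2 .$$
So this space is $BPin^+(2n)$ for even $n$ and $BPin^-(2n)$ for odd $n$. These
are the other two cases.

(ii) Let $G$ act canonically on $V=\R^{2n+1}$. The stabiliser of the first basis
vector $v_0$ is $K$, and $V/\R v_0\cong\gamma$. Thus $C=G\times_K\R v_0$, and
$q$ is the map of Lemma \ref{orbits}(i). By Proposition \ref{cylinder} and Lemma
\ref{orbits}(ii),
$$MTK\simeq\Phi_V(C^c)\lra\Phi_V(S^V)\vee\Phi_V(S^1)\simeq BG_+\vee\Sigma MTG$$
is an equivalence away from $2$. For $G=SO(1)$ or $Spin(1)$ the action on $S(V)$
is not transitive. It is trivial, so $\Phi_V(C^c)\simeq(S^0\times BG)_+$. This
is $MTK$ by our convention, and the same conclusion holds.
\end{proof}

For the unitary groups we work with $PU(n+1)$, which makes the argument the
same as in the real case.

\begin{thm}\label{unitary}
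Away from $n+1$, the spectrum $BPU(n+1)_+$ splits off $MTU(n)$ and is equivalent
to $BSU(n+1)_+$.
\end{thm}

\begin{proof}
Take $\F=\C$ in Subsection \ref{eig}. The map $g\mapsto[1\oplus g]$ identifies
$U(n)$ with the stabiliser of $L_0$ in $G=PU(n+1)$. As before,
$X=G\times_{U(n)}N$ and $W/N\cong\gamma$. By Proposition \ref{eigen} and Lemma
\ref{orbits}, the composite $BG_+\to MTU(n)\to BG_+$ induced by $s$ and $r$ is
an equivalence away from $n+1$. The map $BSU(n+1)\to BPU(n+1)$ has fibre
$B\Z/(n+1)$, so Lemma \ref{acyclic} gives the second assertion.
\end{proof}

We finish with the description of $MTO(n)$ away from $2$.

\begin{thm}\label{odd}
Let $\rho:O(2n+1)\to SO(2n+1)$ be given by $\rho(g)=\det(g)g$. Away from $2$,
the spectrum $MTO(2n+1)$ is contractible, and each of the maps
$$MTO(2n)\xrightarrow{\ \omega\ }BO(2n)_+\xrightarrow{\ Bi\ }BO(2n+1)_+
\xrightarrow{\ B\rho\ }BSO(2n+1)_+$$
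is an equivalence.
\end{thm}

\begin{proof}
Invert $2$, and let $V=\R^{2n+1}$. Since $O(2n+1)=\{\pm1\}\times SO(2n+1)$,
$$MTO(2n+1)\simeq\bigl((S^{-V})_{h\{\pm1\}}\bigr)_{hSO(2n+1)}.$$
The element $-1$ reverses the orientation of $V$. So the homology of
$(S^{-V})_{h\{\pm1\}}$ is, up to a shift, the homology of $\Z/2$ with
coefficients in the sign module $\Z[1/2]$. This vanishes, and therefore
$MTO(2n+1)\simeq*$.

Theorem \ref{real}(ii) now says that $Bi\circ\omega$ is an equivalence. The maps
$B\rho$ and $B\rho\circ Bi=Bj$ have fibres $B\Z/2$ and $\R P^{2n}$, so they are
equivalences by Lemma \ref{acyclic}. Hence so are $Bi$ and $\omega$.
\end{proof}

This completes the proof of Theorem \ref{main}. As observed in \cite{KZ1}, one
can add $BSp(n)_+$ to the last list by the classical equivalence
$BSO(2n+1)\simeq BSp(n)$ away from $2$ \cite{Fr}.

\appendix
\section{Twisted transfer maps}\label{app}

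Kashiwabara and Zare deduce their splittings from a statement about arbitrary
manifold bundles \cite[Theorem 1.1 and Corollary 1.2]{KZ1}. We have not needed
it, but homotopy colimits give a short derivation of it from the classical
untwisted construction, which is also their starting point. The argument is a
routine use of parametrised spectra \cite{MS}.

Let $\pi:E\to B$ be a smooth bundle over a CW complex, with compact fibres
$F_b\cong F$. The construction of Becker and Gottlieb \cite{BG}, in the
fibrewise form of \cite[Chapters 15 and 18]{MS}, gives a map
$\theta_b:S^0\to(F_b)_+$ of diagrams of spectra indexed by $b\in B$. Its
composite $f_b$ with $(F_b)_+\to S^0$ has degree $\chi(F)$
\cite[Theorem 2.4]{BG}. When $F$ is closed, $\theta_b$ is the Pontryagin--Thom
collapse $S^0\to F_b^{-TF_b}$ followed by the map induced by $0\subset TF_b$.
For a virtual bundle $\zeta$ over $B$, define
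$$t^\zeta=\hocolim_{b\in B}\,(S^{\zeta_b}\wedge\theta_b):
B^\zeta\lra E^{\pi^*\zeta}.$$
This is natural for pull-backs of bundles, and $t^0$ is the Becker--Gottlieb
transfer. Let $\pi^\zeta:E^{\pi^*\zeta}\to B^\zeta$ be induced by $\pi$.

\begin{prop}
\begin{enumerate}
\item The composite $\pi^\zeta\circ t^\zeta$ is multiplication by $\chi(F)$ in
ordinary homology and cohomology. It is an equivalence at every prime not
dividing $\chi(F)$.
\item Let $\pi$ be $BK\to BG$, where $K$ is a closed subgroup of a compact Lie
group $G$. Then $t^\zeta$ factors through the Becker--Schultz--Mann--Miller--Miller
transfer $BG^\zeta\to BK^{\zeta|_K+\ad_K-\ad_G|_K}$. In particular, $BG^\zeta$
splits off the latter spectrum at every prime not dividing $\chi(G/K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The composite is $\hocolim_b(S^{\zeta_b}\wedge f_b)$. At a prime not
dividing $\chi(F)$ each $f_b$ is an equivalence, and hence so is the composite.
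The space of $H\Z$-module endomorphisms of $H\Z$ is equivalent to the discrete
set $\Z$. So the family $H\Z\wedge f_b$ is homotopic to the constant family
$\chi(F)$. Thus $H\Z\wedge(\pi^\zeta\circ t^\zeta)$ is multiplication by
$\chi(F)$ as a module map, which gives the first assertion for all coefficients.

(ii) The vertical tangent bundle of $\pi$ is associated to
$\mathfrak g/\mathfrak k=\ad_G|_K-\ad_K$. Smash the factorisation
$S^0\to F_b^{-TF_b}\to(F_b)_+$ with $S^{\zeta_b}$ and take homotopy colimits.
The first map becomes the twisted fibrewise Pontryagin--Thom collapse, which is
by definition the transfer in the statement. The splitting follows from (i).
\end{proof}

\end{document}
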